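\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\phi}{\varphi}
\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\LogE}{\ensuremath{\mathrm{FO}^2[<,\mathcal{EQ}^{\subseteq}]}}
\newcommand{\LogP}{\ensuremath{\mathrm{FO}^2[\preceq^{\subseteq}]}}
\newcommand{\LogS}{\ensuremath{\mathrm{FO}^2[\preceq^{\subseteq}_{\mathrm{succ}}]}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\AAA}{\boldsymbol{\alpha}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
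\newcommand{\runin}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Small Models for Two-Variable Logic on\\ Ordered Hierarchies via Distant Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiuk, Kiero\'nski and Michielini proved that two-variable logic with a linear
order and a chain of nested equivalence relations has exponentially bounded
minimal finite models, and hence a \NExpTime-complete finite satisfiability
problem. We give a simpler proof. We take a smallest model, place its witnesses
as far as possible from the elements they serve, and show by one double count
that this model is small. The same count yields their \NExpTime{} result for
nested total preorders. It also yields their \ExpSpace{} result for nested
preorders with successors, with no pumping lemma.
\end{abstract}

\section{Introduction}

Records in a log come in a linear order, and they can often be grouped at
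several scales, for instance by thread, by process and by machine. A natural
model of such data is a linearly ordered set with a chain of equivalence
relations, each refining the next. Fiuk, Kiero\'nski and
Michielini~\cite{FKM25} determined the complexity of finite satisfiability for
the two-variable fragment of first-order logic, \FOt, over these structures.

The difficulty lies in the unconstrained binary symbols. When part of a model is
removed, the remaining elements need new witnesses. Making $b$ a witness of $a$
changes the relations between the two, and this may destroy the role of $a$ as a
witness of $b$. The usual remedy is the circular scheme of Gr\"adel, Kolaitis
and Vardi~\cite{GKV97}, in which three sets of elements supply witnesses to one
another so that such conflicts never occur. We allow conflicts and count them.
In a model chosen by a suitable extremal condition, every attempt to move a
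witness farther away must be blocked. As each element has few witnesses, only
few attempts can be blocked, and this bounds the size of the model.

Below we state the results (Subsection~\ref{s:results}), review earlier work
(Subsection~\ref{s:related}), compare our proofs with the original ones
(Subsection~\ref{s:compare}), and give a plan of the paper
(Subsection~\ref{s:outline}).

\subsection{Logics and Results}\label{s:results}

Formulas of \FOt{} are built from the variables $x,y$, equality, constants, and
unary and binary relation symbols. A relation symbol is \emph{special} if its
interpretation is restricted, and \emph{common} otherwise. The three theorems
below are Theorems~1--3 of~\cite{FKM25}, where the first and the third are
singled out as the main results. Our contribution is their proofs.

\runin{Ordered elements.}
In \LogE{} the special symbols are a strict linear order $<$ and equivalence
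relations $E_1\subseteq E_2\subseteq\cdots$. A sentence may use any number of
them, together with any number of common symbols.

\begin{restatable}{theorem}{thmOrder}\label{t:order}
If a sentence $\phi$ of \LogE{} has a finite model, then it has one of size
$2^{\cO(|\phi|^2)}$. Finite satisfiability for this logic is \NExpTime-complete.
\end{restatable}

\runin{Ordered classes.}
In \LogP{} the special symbols are total preorders
${\preceq_1}\subseteq{\preceq_2}\subseteq\cdots$ and the associated equivalences
$E_k={\preceq_k}\cap{\succeq_k}$.

\begin{theorem}\label{t:preorder}
If a sentence $\phi$ of \LogP{} has a finite model, then it has one of size
$2^{\cO(|\phi|^2)}$. Finite satisfiability for this logic is \NExpTime-complete.
\end{theorem}

\runin{Successors of classes.}
The logic \LogS{} has further special symbols $S_1,S_2,\dots$, where $S_k(a,b)$
means that the $E_k$-class of $b$ comes immediately after that of $a$ in
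$\preceq_k$.

\begin{restatable}{theorem}{thmSucc}\label{t:succ}
If a sentence $\phi$ of \LogS{} has a finite model, then it has one of size
$2^{2^{\cO(|\phi|)}}$. Finite satisfiability for this logic is \ExpSpace-complete.
\end{restatable}

\subsection{Related Work}\label{s:related}

\runin{\FOt{} with equivalences.}
Plain \FOt{} has the exponential model property~\cite{GKV97}; Ma and
Tan~\cite{MT19} give a graph-theoretic proof. Kiero\'nski and Otto~\cite{KO12}
extended the property to one equivalence relation by replacing substructures
with small ones. The proof of Theorem~\ref{t:order} in~\cite{FKM25} is a
replacement argument of this kind, and we know of no other published proof.
Nested equivalences have also been studied on data words~\cite{BB07} and in the
guarded fragment~\cite{Fiu26}.

\runin{\FOt{} with orders.}
The case of one linear order is due to Otto~\cite{Ott01}. Zeume and
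Harwath~\cite{ZH16} treat an order with its successor by first confining the
non-local witnesses to a small set and then shrinking the model. Bednarczyk and
Grange~\cite{BG25} and, recently, Bednarczyk, Kojelis and
Szyma\'nski~\cite{BKS26} adapt the circular scheme to other ordered settings.

\runin{Borrowed ideas.}
Moving a witness by copying a $2$-type, and preferring witnesses near the ends
of the order, are standard in this literature. Counting the witness edges inside
a set of elements occurs in the work of Charatonik and Witkowski~\cite{CW16}.
From~\cite{FKM25} we keep the plan of bounding the number of subclasses of each
class in a smallest model, the translation of preorders, the idea of a
left-to-right procedure that counts records, and the tiling reduction. What is
new, as far as we know, is the extremal choice of witnesses and its use in
Lemma~\ref{l:arcs}.

\subsection{Comparison of the Proofs}\label{s:compare}

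For Theorem~\ref{t:order}, the argument of~\cite{FKM25} constructs a replacement
for a given class. It selects extremal elements in two rounds, shows that they
realise every configuration of witnesses, closes them twice under witnesses, and
repairs the model through a sequence of structures satisfying four invariants.
None of these steps is needed here. The only modification in our proof concerns
a single pair of elements, and it serves to reach a contradiction. The bound on
the number of subclasses of a class also drops, from $12M^3|\AAA|$ to
$10M^2|\AAA|$ in the notation of Section~\ref{s:prelim}.

For Theorem~\ref{t:succ}, the original argument has a separate pumping lemma,
with local and remote witnesses and gluing along isomorphisms, which then bounds
the counters of a decision procedure. Our Lemma~\ref{l:arcs} shows directly that
the counters can be capped, and the size bound follows by counting states.

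\subsection{Outline of Technical Sections}\label{s:outline}

After the definitions of Section~\ref{s:prelim}, the whole proof of
Theorem~\ref{t:order} is in Section~\ref{s:order}. Sections~\ref{s:preorder}
and~\ref{s:succ} reuse it for Theorems~\ref{t:preorder} and~\ref{t:succ}, and
Section~\ref{s:conclusion} comments on the scope of the method.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Conventions}

We put $[n]=\{1,\dots,n\}$ and write $|\phi|$ for the length of $\phi$.
A structure $\str{A}$ has a non-empty domain $A$. Finite domains are taken to be
subsets of $\N$, with $<$ the usual order. The \emph{$1$-type} $\tp[a]$ of an
element is the set of literals in $x$ that it satisfies. The \emph{$2$-type}
$\tp[a,b]$ of two distinct elements is the set of literals in $x,y$ that they
satisfy. Thus $\tp[a,b]$ is given by $\tp[a]$, $\tp[b]$ and the truth values of
$R(a,b)$ and $R(b,a)$ for all binary symbols $R$.

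After renumbering, the indices of the special symbols in a given sentence are
$1,\dots,K$. We let $E_0$ denote equality and $E_{K+1}$ the full relation.

\subsection{Scott Normal Form}

We only consider constant-free sentences of the form
\[
  \phi\;=\;\forall x\forall y\,\psi_0(x,y)\;\wedge\;
  \bigwedge_{m=1}^{M}\forall x\exists y\,\psi_m(x,y),
\]
with $M\ge1$ and all $\psi_m$ quantifier-free. This loses no generality, by the
usual transformation~\cite{Sco62,GKV97}. Each constant is replaced by a unary
predicate axiomatised to hold of exactly one element. Then, with $\forall$ read
as $\neg\exists\neg$, each innermost subformula $\exists y\,\chi(x,y)$ is
replaced by a fresh atom $P(x)$, and the conjuncts
$\forall x\forall y\,(\chi\to P(x))$ and $\forall x\exists y\,(P(x)\to\chi)$ are
added; likewise with $x$ and $y$ exchanged. The quantifier-free formula left at
the end is universally closed. The length grows linearly, and corresponding
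models have the same domain and the same special relations.

We write $\AAA$ for the set of $1$-types over the signature of $\phi$, and put
\[
  L\;:=\;10\,M^2\,|\AAA|\;=\;2^{\cO(|\phi|)}.
\]

\section{Proof of Theorem~\ref{t:order}}\label{s:order}

We begin with the central result.

\thmOrder*

Fix $\phi$ in Scott Normal Form. We equip every model $\str{A}$ of $\phi$ with
\emph{witness functions} $f_1,\dots,f_M\colon A\to A$, so that
$\str{A}\models\psi_m(a,f_m(a))$ for all $a$ and $m$. The \emph{witnesses} of
$a$ are $f_1(a),\dots,f_M(a)$. If $b\ne a$ is a witness of $a$, then $(a,b)$ is
an \emph{arc} with \emph{tail} $a$ and \emph{head} $b$.

A finite model with witness functions is \emph{stretched} if the sum
\[
  \sum_{m\in[M]}\;\sum_{a\in A}\;|f_m(a)-a|
\]
is the largest possible among all models of $\phi$ with the same domain and the
same special relations, and all choices of their witness functions. There are
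finitely many candidates, so any finite model can be replaced by a stretched one
with the same domain and special relations.

We say that $c$ \emph{looks like $b$ from $a$} if
$R(a,c)\Leftrightarrow R(a,b)$ and $R(c,a)\Leftrightarrow R(b,a)$ for every
special symbol $R$ other than $<$. Everything rests on the next lemma, which
assumes nothing about these symbols $R$.

\begin{lemma}\label{l:arcs}
In a stretched model, let $X$ be a set of arcs with pairwise distinct heads.
Suppose that for each $(a,b)\in X$, all heads of $X$, with at most one
exception, look like $b$ from $a$. Then $|X|\le L$.
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{t:order}]
Let $\str{A}$ be a finite model of $\phi$ of least size; we may take it to be
stretched. Let $0\le k\le K$, and let $\cC$ be an $E_{k+1}$-class containing at
least two $E_k$-classes. We show that it contains at most $L$ of them.

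Every $E_k$-class $\cD\subseteq\cC$ contains the head of an arc whose tail is
outside $\cD$. Otherwise the non-empty set $A\setminus\cD$ would be closed under
the witness functions, and would induce a smaller model. Let $X$ consist of one
such arc for each $\cD$.

Consider $(a,b)\in X$. At most one head of $X$ is $E_k$-related to $a$; let $c$
be any other head. For $\ell\le k$, neither $b$ nor $c$ is $E_\ell$-related to
$a$. For $\ell>k$, we have $b\,E_\ell\,c$, so both or neither are
$E_\ell$-related to $a$. Hence $c$ looks like $b$ from $a$, and
Lemma~\ref{l:arcs} gives $|X|\le L$.

Since $E_0$-classes are singletons and $A$ is a single $E_{K+1}$-class, we get
$|A|\le L^{K+1}=2^{\cO(|\phi|^2)}$. Guessing and checking a structure of this
size puts the problem in \NExpTime. Finite satisfiability is \NExpTime-hard
already for plain \FOt~\cite{Fur84,GKV97}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:arcs}]
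Sort the arcs $(a,b)\in X$ into $2M|\AAA|$ groups, according to the least $m$
with $f_m(a)=b$, the $1$-type of $b$, and whether $a<b$. It is enough to show
that a group has at most $4M+1\le5M$ arcs.

Let $(a_1,b_1),\dots,(a_n,b_n)$ be a non-empty group, with $f_m(a_i)=b_i$ for
all $i$. We treat the case $a_i<b_i$, the other being its mirror image, and
number the arcs so that $b_1<\dots<b_n$. As $f_m$ is a function, the tails $a_i$
are pairwise distinct.

\begin{claim}\label{c:exchange}
For all $i<j$, at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
  \item $b_j$ does not look like $b_i$ from $a_i$;
  \item $b_j$ is a witness of $a_i$;
  \item $a_i$ is a witness of $b_j$.
\end{enumerate}
\end{claim}

Suppose that all three fail. The elements $b_i$ and $b_j$ have the same
$1$-type. Because (i) fails and $a_i<b_i<b_j$, they also stand in the same
special relations to $a_i$. So we can give $(a_i,b_j)$ the $2$-type of
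$(a_i,b_i)$ by changing only the common binary relations between $a_i$ and
$b_j$. No new type is realised, so $\forall x\forall y\,\psi_0$ still holds.
Because (ii) and (iii) fail, no arc is affected, so $f_1,\dots,f_M$ are still
witness functions. But now $\psi_m(a_i,b_j)$ holds, and resetting $f_m(a_i)$
from $b_i$ to $b_j$ increases the sum. This contradicts the model being
stretched, and proves the claim.

Now count the pairs $i<j$. For a given $i$, case~(i) holds for at most one $j$,
by hypothesis, and case~(ii) for at most $M-1$ values of $j$, since $b_i$ is
itself a witness of $a_i$. For a given $j$, case~(iii) holds for at most $M$
values of $i$, since the tails are distinct. Therefore
\[
  \frac{n(n-1)}{2}\;\le\;n+(M-1)n+Mn\;=\;2Mn,
\]
that is, $n\le4M+1$.
\end{proof}

\section{How to Derive Theorem~\ref{t:preorder}}\label{s:preorder}

We use the translation of~\cite{FKM25}. Given nested total preorders on a finite
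set, number the elements so that $a<b$ implies $a\preceq_1b$. Then the $E_k$ are
nested, their classes are intervals, and
\begin{equation}\label{e:preorder}
  a\preceq_k b\quad\Longleftrightarrow\quad a<b\ \text{ or }\ a\,E_k\,b.
\end{equation}
Conversely, if the classes of nested equivalences $E_k$ are intervals, then
\eqref{e:preorder} defines nested total preorders whose associated equivalences
are the $E_k$.

So rewrite a given sentence of \LogP{} by \eqref{e:preorder}, and in the proof
of Theorem~\ref{t:order} choose $\str{A}$ of least size among the finite models
whose classes are intervals. That proof only stretches $\str{A}$ and passes to a
substructure, and both operations keep the classes intervals. Hence again
$|A|\le L^{K+1}$, and the complexity bounds follow as before.

\section{Proof of Theorem~\ref{t:succ}}\label{s:succ}

We turn to the logic with successors.

\thmSucc*

Fix $\phi$ in Scott Normal Form. Finite structures will have domain $[N]$,
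numbered as in Section~\ref{s:preorder}, so that all classes are intervals.

For $a\le b$, define $d(a,b)\in\{0,1,2\}^K$ as follows: its $k$th coordinate is
the number of boundaries between $E_k$-classes that separate $a$ from $b$,
capped at $2$. This vector determines the special relations between $a$ and $b$.
Indeed, $a\preceq_kb$ always holds and $S_k(b,a)$ never does; $a\,E_k\,b$ and
$b\preceq_ka$ hold iff the $k$th coordinate is $0$; and $S_k(a,b)$ holds iff it
is $1$. Writing $\oplus$ for coordinatewise addition capped at $2$, we have
\begin{equation}\label{e:add}
  d(a,c)=d(a,b)\oplus d(b,c)\qquad\text{for }a\le b\le c.
\end{equation}
A \emph{step} is a non-increasing vector in $\{0,1\}^K$. Each $d(t,t+1)$ is a
step, and every sequence of $N-1$ steps arises in this way from nested total
preorders on $[N]$.

A $1$-type is \emph{admissible} if it entails $\psi_0(x,x)$ and interprets the
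$\preceq_k$ and $E_k$ as reflexive and the $S_k$ as irreflexive. A $2$-type is
\emph{$d$-admissible} if it entails $\psi_0(x,y)\wedge\psi_0(y,x)$ and its
special literals between $x$ and $y$ are those that the vector $d$ prescribes
for $x<y$.

\runin{Decision procedure.}
A \emph{record} is a triple $(\alpha,d,U)$ with $\alpha\in\AAA$,
$d\in\{0,1,2\}^K$ and $U\subseteq[M]$. It describes an element by its $1$-type,
its distance to the newest element, and the conjuncts for which it still awaits
a witness. The procedure keeps an unordered list of records, with repetitions,
which starts empty. Each round adds one element, as follows.
\begin{enumerate}[itemsep=1pt]
  \item Guess a step $e$ and an admissible $1$-type $\alpha$.
  \item For each entry $(\alpha',d,U)$ separately, guess a
    $(d\oplus e)$-admissible $2$-type $\beta$ in which $x$ has $1$-type $\alpha'$
    and $y$ has $1$-type $\alpha$. Replace $d$ by $d\oplus e$, and remove from
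    $U$ all $m$ with $\beta\models\psi_m(x,y)$.
  \item Add the entry $(\alpha,\bar0,U)$, where $U$ consists of those $m$ for
    which $\alpha\not\models\psi_m(x,x)$ and no $\beta$ guessed in this round
    entails $\psi_m(y,x)$.
  \item While some record occurs more than $L$ times, delete one occurrence.
\end{enumerate}
A run fails if a guess is impossible. It accepts if, at the end of some round,
all entries have $U=\emptyset$.

\begin{claim}\label{c:sound}
If some run accepts after $N$ rounds, then $\phi$ has a model of size $N$.
\end{claim}

\begin{proof}
After round $t$ we shall have a structure on $[t]$, whose special relations are
given by the steps guessed in rounds $2,\dots,t$ and which satisfies
$\forall x\forall y\,\psi_0$. We shall also have a map $h$ from $[t]$
\emph{onto} the entries such that, if $h(a)$ is $(\alpha,d,U)$, then
$\tp[a]=\alpha$, $d(a,t)=d$, and $\exists y\,\psi_m(a,y)$ holds for all
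$m\notin U$.

In round $t+1$, add the element $t+1$ with the guessed $1$-type, and let $h$
send it to the new entry. Join each $a\le t$ to $t+1$ by the $2$-type guessed for
$h(a)$. By admissibility and \eqref{e:add}, the special relations are correct and
$\psi_0$ holds throughout. Each old element gains the witnesses claimed in
item~2. The new element has those claimed in item~3, because $h$ is onto, so
that every guessed $2$-type is used. When item~4 deletes an entry, redirect its
preimages to another occurrence of the same record. At acceptance every $U$ is
empty, so the structure satisfies $\phi$.
\end{proof}

\begin{claim}\label{c:complete}
If $\phi$ has a finite model, then some run accepts.
\end{claim}

\begin{proof}
Take a stretched model on $[N]$. Call $a\le t$ \emph{needed after $t$} if it is
a witness of an element greater than $t$. We describe a run in which, after
round $t$, the entries correspond one-to-one to the elements of a set
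$Y\subseteq[t]$, so that:
\begin{itemize}[nosep]
  \item $Y$ contains every element needed after $t$;
  \item the entry of $a\in Y$ has the form $(\tp[a],d(a,t),U)$, and $f_m(a)>t$
    for all $m\in U$.
\end{itemize}
After round $N$ all sets $U$ are then empty.

In round $t$, guess $d(t-1,t)$ (any step if $t=1$), $\tp[t]$, and $\tp[a,t]$ for
each $a\in Y$; then add $t$ to $Y$. Both conditions hold after item~3, because
every witness of $t$ smaller than $t$ was needed after $t-1$ and so lies in $Y$.

For item~4, consider the elements needed after $t$ that share a given record.
Choose for each of them an arc into it with tail greater than $t$. These
elements have the same distance vector to $t$, so by \eqref{e:add} they all look
alike from each of the tails. By Lemma~\ref{l:arcs} there are at most $L$ of
them. Thus, if a record occurs more than $L$ times, one occurrence belongs to an
element not needed after $t$. We delete that occurrence and remove its element
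from $Y$.
\end{proof}

\runin{Model size and space.}
There are $r=|\AAA|\cdot3^K\cdot2^M=2^{\cO(|\phi|)}$ records, so at most
$(L+1)^r$ different lists can occur between rounds. A shortest accepting run
does not repeat a list. By Claims~\ref{c:sound} and~\ref{c:complete}, a finitely
satisfiable $\phi$ therefore has a model of size at most
$(L+1)^r=2^{2^{\cO(|\phi|)}}$. The list never has more than $Lr+1$ entries, so
the procedure runs in nondeterministic exponential space. By Savitch's
theorem~\cite{Sav70}, the problem is in \ExpSpace.

\runin{Lower bound.}
For completeness we recall the reduction of~\cite{FKM25}. It starts from the
following \ExpSpace-complete corridor tiling problem (see~\cite{vEB97}). Given a
finite set of colours, sets $H$ and $V$ of pairs of colours, colours $c_0,c_1$,
and $n$ in unary, decide whether some grid with $2^n$ columns and finitely many
rows can be coloured so that horizontal neighbours form pairs in $H$, vertical
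neighbours form pairs in $V$, the first cell of the first row has colour $c_0$,
and the last cell of the last row has colour $c_1$.

Use a unary predicate for each colour, and $n$ more that give each element a
column number in binary. Equality and succession of columns are expressed by
quantifier-free formulas of polynomial length. So a sentence of polynomial
length can say the following:
\begin{itemize}[nosep]
  \item every element has exactly one colour;
  \item every $E_1$-class meets column $0$, and if it meets a column other than
    the last, then it meets the next one;
  \item $E_1$-related elements of consecutive columns respect $H$, and
    $S_1$-related elements of the same column respect $V$;
  \item elements of the first column with no $S_1$-predecessor have colour $c_0$,
    and elements of the last column with no $S_1$-successor have colour $c_1$.
\end{itemize}
A tiling gives a finite model whose $E_1$-classes are the rows. Conversely,
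listing the $E_1$-classes of a finite model in order, and choosing from each one
element per column, gives a tiling. This completes the proof of
Theorem~\ref{t:succ}.

\section{Conclusion}\label{s:conclusion}

One counting lemma gives the upper bounds for all three ordered logics
of~\cite{FKM25}. Applied to arcs that enter sibling classes, it bounds the
branching of a smallest model. Applied to arcs that cross a cut, it bounds the
memory of a left-to-right procedure. Stretching requires a finite model, and we
have not treated the two remaining results of~\cite{FKM25}: the finite model
property in the absence of orders, and undecidability for two independent chains
of equivalences.

\end{document}
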